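\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hP}{\widehat{\bP}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{q}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of space-time domination for the contact process on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg and Bethuelsen (2018) showed that, for infection rate $\lambda>\lambda_c(\bZ)$, the upper stationary contact process on the homogeneous tree $T_d$, $d\geq2$, dominates an independent spin-flip process on a set of vertices of positive density. Their proof uses a conditional correlation inequality and exponential estimates for the supercritical process on the half-line.

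We give an elementary proof that needs neither. A computation with a two-state Markov chain shows that a vertex which receives a Poisson stream of infections can pass a Poisson stream on to its parent, and the branching of the tree makes up for the loss in rate. The argument works for all $\lambda>1/(d-1)$ and gives an explicit flip rate.
\end{abstract}

\section{Introduction and main result}

\subsection{Background and outline of this paper}

Fix an integer $d\geq2$, and let $T_d=(V,E)$ be the tree in which every vertex has $d+1$ neighbours. The contact process $(\eta_t)$ with infection rate $\lambda>0$ is the Markov process on $\{0,1\}^V$ in which the value at $x$ changes
\[
1\to0 \ \text{ at rate } 1,\qquad\qquad 0\to1 \ \text{ at rate } \lambda\sum_{y\colon\{x,y\}\in E}\eta_t(y).
\]
Vertices with value $1$ are called \emph{infected}. The model goes back to Harris \cite{Harris}, and its basic theory can be found in \cite{Lig85,Lig99}.
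\medskip

If all vertices are infected initially, the law of $\eta_t$ converges to the \emph{upper invariant measure} $\bar\nu_\lambda$. The process with initial law $\bar\nu_\lambda$ is the \emph{upper stationary contact process}. These definitions make sense on any graph $G$ of bounded degree, and $\lambda_c(G)$ denotes the infimum of the rates for which $\bar\nu_\lambda$ is not concentrated on the all-zero configuration.
\medskip

Liggett and Steif \cite{LS} found that $\bar\nu_\lambda$ dominates a non-trivial product measure on the integer lattices when $\lambda>\lambda_c$, and on $T_d$ when $\lambda>4$. They also observed that on the lattices the whole trajectory never dominates independent spin flips. Van den Berg and Bethuelsen \cite{BB} extended this obstruction to sets of positive density in graphs of subexponential growth. They then showed that trees behave differently: for $\lambda>\lambda_c(\bZ)$, the trajectory on $T_d$ does dominate independent spin flips on a set of positive density \cite[Theorem 1.2]{BB}.
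\medskip

Their proof places disjoint half-lines in the tree and studies the endpoint of each. It uses the survival and extinction-time estimates of Durrett and Griffeath \cite{DG} on the half-line, followed by a renewal argument, to bound the probability that the endpoint stays healthy for a long time. This bound is turned into domination by a space-time form of the downward FKG inequality of \cite{BHK} and a continuous-time version of an argument from \cite{LS}. The same tools are developed further in \cite{Bet}. At a single fixed time, Fernley and Jacob \cite{FJ} recently obtained domination of a product measure along a line in $T_d$, for $\lambda>1/(d-1)$, from a birth-and-death comparison.
\medskip

In this paper we prove the tree theorem of \cite{BB} by constructing the coupling directly. The only fact about the contact process on $T_d$ that we use is its graphical representation. Our method relies on branching, and we do not treat the results of \cite{BB} on other graphs.

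\subsubsection*{Outline of this paper}
Subsection \ref{sec def} contains the remaining definitions and Subsection \ref{sec result} the theorem. In Section \ref{sec prel} we recall the graphical representation and prove a lemma about a single vertex. The theorem is proved in Section \ref{sec proof}, and Section \ref{sec questions} lists two questions that our method leaves open.

\subsection{Spin-flip processes and density}\label{sec def}

A \emph{spin flip with parameter} $\alpha>0$ is a stationary Markov chain on $\{0,1\}$ which jumps from $0$ to $1$ at rate $\alpha$ and from $1$ to $0$ at rate $1$. The \emph{independent spin-flip process} $(\xi_t)$ with parameter $\alpha$ consists of independent copies of this chain, one for each $x\in V$. In particular, $\xi_0$ has the Bernoulli product law with density $\alpha/(\alpha+1)$.
\medskip

Choose a root $o\in V$. The \emph{generation} $|x|$ of a vertex $x$ is its distance from $o$. Every $x\neq o$ has one parent, denoted by $\hat x$, and $d$ children. The \emph{density} of $\Delta\subset V$ is
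\[
\liminf_{n\to\infty}\frac{|\{x\in\Delta\colon |x|\leq n\}|}{|\{x\in V\colon |x|\leq n\}|}.
\]

\subsection{Main result}\label{sec result}

\begin{thm}\label{thm main}
Let $d\geq2$ and $\lambda>1/(d-1)$. There exist a set $\Delta\subset V$ of positive density, a number $\alpha>0$, and a coupling $\hP$ of the upper stationary contact process $(\eta_t)$ on $T_d$ with the independent spin-flip process $(\xi_t)$ with parameter $\alpha$, such that
\[
\hP\big(\eta_t(x)\geq\xi_t(x)\text{ for all }x\in\Delta\text{ and all }t\geq0\big)=1.
\]
One can take $\alpha=\lambda p+p/(1-p)$ for any $p$ with $0<p<1-\frac{1}{\lambda(d-1)}$, where $\Delta$ depends on $p$.
\end{thm}

Theorem \ref{thm main} contains \cite[Theorem 1.2]{BB}, because $\lambda_c(\bZ)\geq1\geq1/(d-1)$. The bound $\lambda_c(\bZ)\geq1$ is classical and easy. For a finite infection on $\bZ$, the distance between the two extreme infected sites grows by one at rate $2\lambda$ and, while positive, drops by at least one at rate $2$. So if $\lambda<1$, the process keeps returning to a single infected site until it dies out. By self-duality, $\bar\nu_\lambda$ is then trivial.
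\medskip

The idea of the proof is to send infections only towards the root. A vertex which receives infections at the times of a Poisson process of small rate $a$ can pass on a Poisson process of rate about $a\lambda/(1+\lambda)$ (Lemma \ref{lem one}). The condition $\lambda>1/(d-1)$ says that $d\lambda/(1+\lambda)>1$, so $d$ children together supply more than their parent needs. This surplus allows a positive fraction of the vertices to pass on nothing. These vertices form $\Delta$. They are fed from disjoint parts of the tree, and therefore flip independently.

\section{Preliminaries}\label{sec prel}

\subsection{The graphical representation}

Take independent Poisson processes on $\bR$: a process $H(x)$ of rate $1$ for each vertex $x$, and a process $I(x,y)$ of rate $\lambda$ for each ordered pair of neighbours. We regard them as random subsets of $\bR$; almost surely they are pairwise disjoint. A point of $H(x)$ is a \emph{cross} at $x$, and a point of $I(x,y)$ is an \emph{arrow} from $x$ to $y$. An \emph{infection path} in $V\times\bR$ runs forward in time, avoids crosses, and changes vertex only by following arrows. Put
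\begin{equation}\label{eq graphical}
\eta_t(x)=1\iff\text{for every $s<t$, an infection path leads from $V\times\{s\}$ to $(x,t)$.}
\end{equation}
Then $(\eta_t)$ is the upper stationary contact process; see \cite[Part I, Section 1]{Lig99}.
\medskip

Spin flips have a similar description. If $N$ and $H$ are independent Poisson processes on $\bR$ with rates $a$ and $1$, put
\begin{equation}\label{eq flip}
\zeta_t[N,H]=
\begin{cases}
1,&\text{if the last point of $N\cup H$ in $(-\infty,t]$ belongs to $N$;}\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Then $\zeta[N,H]$ is a spin flip with parameter $a$.

\subsection{Poisson input gives Poisson output}

In the next lemma $N$, $H$ and $I$ play the roles of the incoming infections, the crosses and the outgoing arrows at one vertex.

\begin{lem}\label{lem one}
Suppose that
\begin{equation}\label{eq cond}
0<\beta<\lambda\qquad\text{and}\qquad a\geq\beta+\frac{\beta}{\lambda-\beta}.
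\end{equation}
Let $N,H,I$ be Poisson processes on $\bR$ with rates $a,1,\lambda$, let $U$ be uniform on $[0,1]$, and let these four be independent. Then there is a Poisson process $D$ of rate $\beta$, which is a measurable function of $(N,H,I,U)$, such that almost surely
\[
D\subset\{t\in I\colon\zeta_t[N,H]=1\}.
\]
\end{lem}

This statement is not new: it is essentially a case of a theorem of Broman \cite[Theorem 1.4]{Bro}, who derives it from a discrete-time model with the help of \cite{LS}. The direct proof below is modelled on Burke's output theorem \cite{Burke}, and more specifically on queues that are emptied by catastrophes, as in \cite{Chao}.

\begin{proof}
The variable $U$ supplies the coin tosses used below. Deleting points of $N$ can only decrease $\zeta[N,H]$, so after independent thinning we may assume that $a=\beta+\beta/(\lambda-\beta)$. With $q=\beta/\lambda$, this reads
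\begin{equation}\label{eq balance}
a(1-q)=q+\beta(1-q).
\end{equation}

Give each point of $I$ an independent coin, equal to $1$ with probability $q$ and to $0$ otherwise. Define a right-continuous process $\sigma_t\in\{0,1\}$, $t\in\bR$, which changes only as follows:
\begin{itemize}
\item at a point of $N$ it is set to $1$;
\item at a point of $H$ it is set to $0$;
\item at a point of $I$ it is multiplied by the coin of that point.
\end{itemize}
Since $H$ is unbounded below, these rules determine $\sigma$. Let
\[
D=\{t\in I\colon\sigma_{t-}=1\}.
\]
We have $\sigma\leq\zeta[N,H]$, and $I\cap H=\emptyset$ almost surely, so the required inclusion holds.

The process $\sigma$ is a stationary Markov chain which jumps up at rate $a$ and down at rate $1+\lambda(1-q)$. By \eqref{eq balance}, its law at each time is $\pi=(1-q,q)$. Fix $s\in\bR$ and let $\tau$ be the first point of $D$ after $s$. The chain started at time $s$ and killed at time $\tau$ has rate matrix
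\[
M=\begin{pmatrix}-a&a\\1&-1-\lambda\end{pmatrix},
\]
and \eqref{eq balance} gives
\[
\pi M=\big(q-a(1-q),\ a(1-q)-q-\beta\big)=-\beta\pi.
\]
Hence $\bP(\tau>s+t)=\pi e^{tM}(1,1)^{\mathsf T}=e^{-\beta t}$ for all $t\geq0$.

Finally, $\sigma_\tau$ equals the coin at $\tau$. It therefore has law $\pi$ again, independently of everything before $\tau$. By the strong Markov property, the successive waiting times of $D$ after $s$ are independent and exponential with rate $\beta$. As $s$ was arbitrary, $D$ is a Poisson process of rate $\beta$ on $\bR$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

We first choose $\Delta$ and the rate at which each vertex is to transmit. We then apply Lemma \ref{lem one} at all vertices, and finally compare with the contact process. Obtaining independence by discarding arrows is an idea we take from \cite{BB}. The consistency argument in Step 2 is the standard construction of a recursive tree process; see \cite{AB}.

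\begin{proof}[Proof of Theorem \ref{thm main}]
\emph{Step 1: the set $\Delta$ and the rates.}
Fix $p$ with $0<p<1-\frac1{\lambda(d-1)}$. Then
\[
r:=\frac1d\Big(1+\frac1{\lambda(1-p)}\Big)<1,
\]
so we can fix an integer $k\geq2$ with $r^k\leq(d-1)/d$. Let $\Delta$ consist of one child of each vertex in the generations $k-1,\,2k-1,\,3k-1,\dots$

This set has positive density. Indeed, generation $n\geq1$ has $s_n=(d+1)d^{n-1}$ vertices, and the ball of radius $n$ has at most $2s_n$. If $n\geq k$ and $m$ is the largest multiple of $k$ with $m\leq n$, then $\Delta$ contains $s_{m-1}\geq d^{-k}s_n$ vertices of generation $m$. So the density is at least $d^{-k}/2$.

For $x\neq o$, let $C(x)$ be the set of children of $x$ outside $\Delta$, let $j(x)\in\{0,\dots,k-1\}$ be the residue of $|x|$ modulo $k$, and put
\[
\beta(x)=\lambda p\,r^{j(x)},\qquad a(x)=\sum_{y\in C(x)}\beta(y).
\]
If $j(x)<k-1$, then $a(x)=dr\beta(x)$. If $j(x)=k-1$, then $a(x)=(d-1)\lambda p\geq dr^k\lambda p=dr\beta(x)$. Since $\beta(x)\leq\lambda p<\lambda$, in both cases
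\begin{equation}\label{eq rates}
a(x)\geq dr\beta(x)=\beta(x)+\frac{\beta(x)}{\lambda-\lambda p}\geq\beta(x)+\frac{\beta(x)}{\lambda-\beta(x)}.
\end{equation}
Thus every pair $(a(x),\beta(x))$ satisfies \eqref{eq cond}. For $x\in\Delta$ we have $j(x)=0$, and so $a(x)=dr\lambda p=\lambda p+p/(1-p)=\alpha$.
\medskip

\emph{Step 2: Poisson streams on the whole tree.}
For $x\neq o$, write $\omega_x=(H(x),I(x,\hat x),U_x)$, where $U_x$ is an additional independent uniform variable. Let $F_x$ be the function given by Lemma \ref{lem one} for the rates $a(x)$ and $\beta(x)$. We construct point processes $D_x$, $x\neq o$, satisfying
\begin{equation}\label{eq rec}
D_x=F_x(N_x,\omega_x),\qquad\text{where }N_x=\bigcup_{y\in C(x)}D_y.
\end{equation}

For $n\geq1$, the \emph{system of depth $n$} is defined as follows. Take the variables $\omega_x$ for $0<|x|<n$, and Poisson processes $D_x$ of rate $\beta(x)$ for $|x|=n$, all independent. Then define $D_x$ for $0<|x|<n$ by \eqref{eq rec}, working towards the root.

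In the system of depth $n+1$, each $N_x$ with $|x|=n$ is a Poisson process of rate $a(x)$, and these processes are independent of each other and of the $\omega$'s. By Lemma \ref{lem one}, the $D_x$ with $|x|=n$ are then Poisson processes of rates $\beta(x)$, independent of each other and of $(\omega_z)_{0<|z|<n}$. Hence the system of depth $n+1$ contains a copy of the system of depth $n$. All variables take values in standard Borel spaces, so Kolmogorov's extension theorem gives a family $(\omega_x,D_x)_{x\neq o}$ having all these systems as marginals. In this family the $\omega_x$ are independent and \eqref{eq rec} holds for every $x\neq o$.

Put $\zeta(x)=\zeta[N_x,H(x)]$. From the system of depth $|x|+1$ and Lemma \ref{lem one}, we see that $\zeta(x)$ is a spin flip with parameter $a(x)$ and that almost surely
\begin{equation}\label{eq incl}
D_x\subset\{t\in I(x,\hat x)\colon\zeta_t(x)=1\}.
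\end{equation}

Moreover, the processes $\zeta(x)$, $x\in\Delta$, are independent. To see this, let $V_x$ be the set of vertices that can be reached from $x$ by zero or more steps of the form $z\to y\in C(z)$. Such steps never enter $\Delta$, so the sets $V_x$, $x\in\Delta$, are disjoint. In the system of any depth $n>|x|$, the process $\zeta(x)$ is a function of the independent variables $\omega_z$ ($|z|<n$) and $D_z$ ($|z|=n$) with $z\in V_x$. This gives independence for every finite subset of $\Delta$, as required.

Set $\xi(x)=\zeta(x)$ for $x\in\Delta$, and give the other vertices new independent spin flips with parameter $\alpha$. Then $(\xi_t)$ is the independent spin-flip process with parameter $\alpha$.
\medskip

\emph{Step 3: comparison with the contact process.}
Complete the graphical representation by adding independent crosses at $o$ and independent arrows from parents to children. Define $(\eta_t)$ by \eqref{eq graphical}. It remains to show that almost surely $\zeta_t(x)\leq\eta_t(x)$ for all $x\neq o$ and all $t$.

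Suppose that $\zeta_t(x)=1$. By \eqref{eq flip}, there is a point $t_1\leq t$ of $N_x$ such that $x$ has no cross in $[t_1,t]$. This point lies in $D_{x_1}$ for some child $x_1$ of $x$. By \eqref{eq incl}, there is an arrow from $x_1$ to $x$ at time $t_1$, and $\zeta_{t_1}(x_1)=1$. We can therefore repeat the argument from $(x_1,t_1)$, and so on. This traces an infection path backwards from $(x,t)$ through an infinite line of descendants $x_1,x_2,\dots$, with arrows at times $t_1>t_2>\cdots$.

These times tend to $-\infty$. Indeed, for fixed $x$ and $m\in\mathbb N$, the expected number of such chains of $n$ arrows with all times in $[-m,m]$ is at most $(2md\lambda)^n/n!$, which tends to $0$ as $n\to\infty$. So almost surely, for every $x$ and $m$, no infinite chain stays in $[-m,m]$. The path thus meets $V\times\{s\}$ for every $s<t$, and $\eta_t(x)=1$ by \eqref{eq graphical}.
\end{proof}

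\begin{rem}
The theorem asks only for positive density, and we have not optimised it. The particular set built in \cite{BB} for $\lambda>\lambda_c(\bZ)$ has density $(d-1)/d$, which is larger than ours. Steps 2 and 3 use only that each pair $(a(x),\beta(x))$ satisfies \eqref{eq cond} and that $a$ is constant on $\Delta$, so other choices are possible in Step 1. For example, if $d\geq3$ and $\lambda>1$, let $\Delta$ contain all but two children of each $x\neq o$, and take $\beta\equiv\lambda-1$. Then \eqref{eq cond} holds with $a\equiv2(\lambda-1)$. This gives density $(d-2)/d$ and $\alpha=2(\lambda-1)$.
\end{rem}

\section{Open questions}\label{sec questions}

Question 1 of \cite{BB} asks whether the theorem holds for all $\lambda>\lambda_c(T_d)$. Pemantle \cite{Pem} showed that $1/d\leq\lambda_c(T_d)<1/(d-1)$, so Theorem \ref{thm main} reduces it to the following.

\begin{q}
Does the domination in Theorem \ref{thm main} hold, for some $\Delta$ of positive density and some $\alpha>0$, when $\lambda_c(T_d)<\lambda\leq1/(d-1)$?
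\end{q}

Our construction needs the vertices of $\Delta$ to transmit nothing, so it does not settle Question 2 of \cite{BB}.

\begin{q}
Can one take $\Delta=V$ in Theorem \ref{thm main}, with a suitable $\alpha>0$?
\end{q}

\end{document}
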